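\documentclass[reqno,12pt]{amsart}
\usepackage[left=1.1in,right=1.1in,top=1in,bottom=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rnp}{\mathbb{R}^N_+}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\e}{\varepsilon}
\newcommand{\m}{\mathbf{m}}

\title[Hardy-Sobolev inequality on convex domains]{The best constant of the Hardy-Sobolev inequality with full boundary singularities on convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35A23 (Primary), 35B44, 35J75, 35J91 (Secondary).}
\keywords{Hardy-Sobolev inequality, distance function, convex domain, best constant, Hardy-Sobolev-Maz'ya inequality.}

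\begin{document}

\begin{abstract}
We study the Hardy-Sobolev inequality whose weight is the distance to the boundary raised to the power $-s$, $0<s<2$. Sun and Wang conjectured that its best constant is never attained on a smooth bounded convex domain. We disprove this in every dimension $N\ge4$: for $s>s_1(N)$, where $s_1(N)<2$ and $s_1(N)=O(N^{-2}\log N)$, every such domain has a minimizer once it is made flat enough. In the opposite direction, we prove the conjecture for all convex domains when $N\ge3$ and $s$ is small. We also show that in high dimensions the best Hardy-Sobolev-Maz'ya constant of a convex domain can be smaller than that of the half-space, which answers a question of Frank and Loss.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of main results}
Let $N\ge3$ and $2^*=\frac{2N}{N-2}$. For a domain $\Omega\subsetneq\R^N$, write $\delta=\delta_\Omega$ for the distance to $\partial\Omega$. If $\Omega$ is convex, then the inequalities of Hardy and Sobolev
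\begin{equation}\label{HandS}
\frac14\int_\Omega\frac{u^2}{\delta^2}\le\int_\Omega|\nabla u|^2,\qquad
S\Big(\int_\Omega|u|^{2^*}\Big)^{2/2^*}\le\int_\Omega|\nabla u|^2,\qquad u\in C_0^\infty(\Omega),
\end{equation}
have best constants that do not depend on $\Omega$, see \cite{MMP,Ta}. For $0<s<2$ and $p=\frac{2(N-s)}{N-2}$, H\"older's inequality gives
\begin{equation}\label{holder}
\int_E\frac{|u|^p}{\delta^s}\le\Big(\int_\Omega\frac{u^2}{\delta^2}\Big)^{s/2}\Big(\int_E|u|^{2^*}\Big)^{1-s/2},\qquad E\subset\Omega.
\end{equation}
Hence a Hardy-Sobolev inequality holds on $\Omega$, with best constant
\[
\mu_p(\Omega)=\inf_{0\ne u\in C_0^\infty(\Omega)}\frac{\int_\Omega|\nabla u|^2}{\big(\int_\Omega\delta^{-s}|u|^p\big)^{2/p}} .
\]
We call $\mu_p(\Omega)$ attainable if there is a minimizer in $\mathcal D^{1,2}_0(\Omega)$, the completion of $C_0^\infty(\Omega)$ in the Dirichlet norm. The exponents $p$ and $s$ are always related as above.

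This constant was studied by Chen and Li \cite{CL} and by Wang and Zhu \cite{WZ}. We use the following facts from \cite{WZ}, see also \cite[Theorem A]{SW}.

\begin{known}\label{thm:A}
Let $N\ge3$ and $0<s<2$.
\begin{enumerate}
\item The constant $\mu_p(\Rnp)$ of the half-space is attainable.
\item If $\partial\Omega$ has a tangent plane somewhere, then $\mu_p(\Omega)\le\mu_p(\Rnp)$.
\item If $\Omega$ is bounded and $C^1$ and $\mu_p(\Omega)<\mu_p(\Rnp)$, then $\mu_p(\Omega)$ is attainable.
\end{enumerate}
\end{known}

The closest work to ours is that of Sun and Wang \cite{SW}, who related attainability to the curvature of the boundary.

\begin{known}[\cite{SW}]\label{thm:B}
Let $N\ge3$, $0<s<2$, and let $\Omega$ be smooth and bounded.
\begin{enumerate}
\item $\mu_p(\Omega)$ is attainable if the mean curvature of $\partial\Omega$ is negative somewhere. When $p=2+2/N$ and $N\ge18$, a non-umbilic point of zero mean curvature is enough.
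\item $\mu_p(\Omega)$ is not attainable if $\Omega$ is $C^2$-close to a ball.
\end{enumerate}
\end{known}

For the planar analogue they showed that a bounded $C^2$ domain has a minimizer exactly when it is not convex. They asked whether $\mu_p(\Omega)=\mu_p(\Rnp)$ for all smooth convex domains, singled out ellipsoids as an open case, and conjectured that $\mu_p(\Omega)$ is never attainable on a smooth bounded convex domain.

Our first theorem disproves the conjecture in every dimension $N\ge4$. Set
\[
\Sigma=\R^{N-1}\times(-1,1),\qquad \Omega_R=\{(Rx',x_N):(x',x_N)\in\Omega\}.
\]

\begin{theorem}\label{thm:fail}
For every $N\ge4$ there is $s_1(N)\in(0,2)$ such that
\begin{equation}\label{strict}
\mu_p(\Sigma)<\mu_p(\Rnp)\qquad\text{for all } s\in(s_1(N),2),
\end{equation}
and $s_1(N)\le CN^{-2}\log N$ with an absolute constant $C$. Consequently, for such $s$ and any bounded convex domain $\Omega$, one has $\mu_p(\Omega_R)<\mu_p(\Rnp)$ for all large $R$. If $\Omega$ is also $C^1$, then $\mu_p(\Omega_R)$ is attainable for these $R$.
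\end{theorem}

In particular, flat ellipsoids have minimizers, although all their principal curvatures are positive. Each fixed $s\in(0,2)$ is covered when $N$ is large. So are the exponents $p=2+2/N$ and $p=2+4/N$, for which the extremals on $\Rnp$ are explicit.

\begin{remark}
One case can be checked by hand. Let $N=10$ and $p=2+2/N=11/5$. By \cite{WZ}, the function $x_N[(1+x_N)^2+|x'|^2]^{-5}$ is extremal on $\Rnp$, which gives
\[
\mu_p(\Rnp)=20\Big(\frac{\pi^{9/2}\,\Gamma(13/2)}{12!}\Big)^{1/11}=8.68\ldots
\]
The quotient of $(1-x_N^2)e^{-|x'|^2/5}$ on $\Sigma$ equals $8.53\ldots$
\end{remark}

Next, we show that some restriction on $s$ is necessary in Theorem \ref{thm:fail}. Near the Sobolev exponent the conjecture is true, with no assumption of smoothness, boundedness or closeness to a ball.

\begin{theorem}\label{thm:hold}
For every $N\ge3$ there is $s_0(N)>0$ with the following property. If $0<s<s_0(N)$ and $\Omega\subsetneq\R^N$ is any convex domain, then $\mu_p(\Omega)=\mu_p(\Rnp)$, and $\mu_p(\Omega)$ is attainable if and only if $\Omega$ is a half-space.
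\end{theorem}

The proof of Theorem \ref{thm:fail} allows a Hardy term. For $0\le s<2$ and $0\le\gamma\le\frac14$ let
\[
\mu_{p,\gamma}(\Omega)=\inf_{0\ne u\in C_0^\infty(\Omega)}\frac{\int_\Omega\big(|\nabla u|^2-\gamma\delta^{-2}u^2\big)}{\big(\int_\Omega\delta^{-s}|u|^p\big)^{2/p}} .
\]
Then $\mu_{2^*,1/4}$ is the best constant in the Hardy-Sobolev-Maz'ya inequality. It is positive for $\Rnp$ by \cite{Ma}, and Frank and Loss \cite{FL} bounded it below uniformly over convex domains. They asked whether every convex domain has the same constant as $\Rnp$. This had been conjectured by Tertikas and Tintarev \cite{TT}, and it was proved for balls by Benguria, Frank and Loss \cite{BFL}. The answer is negative in high dimensions.

\begin{theorem}\label{thm:HSM}
There are absolute constants $N_0$ and $c>0$ such that for $N\ge N_0$,
\[
\mu_{2^*,1/4}(\Sigma)\le\Big(1-\frac cN\Big)\mu_{2^*,1/4}(\Rnp).
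\]
Consequently $\mu_{2^*,1/4}(\Omega_R)<\mu_{2^*,1/4}(\Rnp)$ for any bounded convex domain $\Omega$ and all large $R$.
\end{theorem}

The counterexamples do not come from a local expansion at the boundary. We view $\Rnp$ as hyperbolic space, as in \cite{BFL,MS}, and pass to Emden-Fowler variables. This bounds $\mu_{p,\gamma}(\Rnp)$ below by a problem on the half-line. We then cut the minimizer of that problem at a finite point and reflect it across the midplane of a slab. The cost of using two faces can be estimated explicitly, and it is compared with the energy saved by removing the tail. No formula for the extremals is needed.

The proof of Theorem \ref{thm:hold} is a blow-up argument of the type used for nearly critical exponents, see \cite{Han}. The new difficulty is that the rescaled domains may converge to a half-space at an arbitrary rate. We overcome it by measuring both the loss in energy and the gain in weight by one integral over $\Rnp\setminus\Omega$, which then cancels.

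\subsection{Discussion}
Table \ref{tab} shows the status of the conjecture.

\begin{table}[ht]
\begin{tabular}{|c|c|c|c|}
\hline
 & $s$ near $0$ & intermediate $s$ & $s$ near $2$\\ \hline
$N=3$ & true for $s<s_0(3)$ & open & open\\ \hline
$N\ge4$ & true for $s<s_0(N)$ & open for $s_0(N)\le s\le s_1(N)$ & false for $s>s_1(N)$\\ \hline
\end{tabular}
\vspace{0.3cm}
\caption{Non-attainability of $\mu_p$ on all smooth bounded convex domains.}
\label{tab}
\end{table}

These results fall short of a full classification of the pairs $(N,s)$. For $N\ge4$ the undecided interval has length $O(N^{-2}\log N)$, but we do not prove that there is a single threshold, and we do not claim that this rate is optimal. For $N=3$ the numerical inequality that ends Section \ref{sec:near2} fails, and we have neither a proof nor a counterexample when $s\ge s_0(3)$. The numbers $s_0(N)$, and $s_1(N)$ for small $N$, come from compactness and are not explicit. The question of Frank and Loss remains open for $N<N_0$.

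\subsection{Structure of this paper}
Section \ref{sec:pre} reduces the comparison of $\Sigma$ and $\Rnp$ to one dimension. Section \ref{sec:near2} proves \eqref{strict} for $s$ close to $2$. Section \ref{sec:high} treats high dimensions and completes the proofs of Theorems \ref{thm:fail} and \ref{thm:HSM}. Section \ref{sec:small} proves Theorem \ref{thm:hold} and is independent of Sections \ref{sec:near2} and \ref{sec:high}.

\section{Preliminary}\label{sec:pre}

We use the notation
\begin{equation}\label{notation}
n=N-1,\quad \kappa=\frac{N-2}2,\quad \e=p-2=\frac{2-s}{\kappa},\quad
\theta=\frac{n\e}{2p}=\frac12+\frac{1-s}p=1-\frac{\e+2s}{2p}.
\end{equation}
Since $\kappa p=N-s$, the constant $\mu_{p,\gamma}$ is invariant under similarities. We first pass from the slab to bounded domains.

\begin{lemma}\label{lem:stretch}
If $\Omega$ is a bounded convex domain, then $\limsup_{R\to\infty}\mu_{p,\gamma}(\Omega_R)\le\mu_{p,\gamma}(\Sigma)$.
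\end{lemma}

\begin{proof}
After a translation and a dilation, the $x_N$-axis meets $\Omega$ in the interval $(-1,1)$. Near this axis, $\Omega$ is the region between two continuous graphs. So any compact subset of $\Sigma$ lies in $\Omega_R$ for large $R$, and $\delta_{\Omega_R}\to\delta_\Sigma$ uniformly on it. Thus the quotient of a fixed $u\in C_0^\infty(\Sigma)$ on $\Omega_R$ tends to its quotient on $\Sigma$.
\end{proof}

In the rest of this section, $0<s<2$ and $0\le\gamma<\frac14$. For $0<L\le\infty$ define
\[
J_L[h]=\frac{\int_0^L(h'^2+h^2-\gamma t^{-2}h^2)\,dt}{\big(\int_0^Lt^{-s}|h|^p\,dt\big)^{2/p}},\qquad
\nu=\inf_{0\ne h\in H_0^1(0,\infty)}J_\infty[h].
\]

\begin{lemma}\label{lem:f}
The infimum $\nu$ is attained by a positive solution $f$ of
\begin{equation}\label{ode}
f''=(1-\gamma t^{-2}-W)f,\qquad W=t^{-s}f^{\e}.
\end{equation}
Put $A=\int_0^\infty(f'^2-\gamma t^{-2}f^2)$, $B=\int_0^\infty f^2$ and $Q=\int_0^\infty t^{-s}f^p$. Then
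\begin{enumerate}
\item $Q=\nu^{p/\e}$, $B=\theta Q$ and $A=(1-\theta)Q$.
\item $\max f^2\le2\sqrt{AB}\le Q$.
\item $f$ has exactly one critical point $t_0$.
\item If $\gamma=0$ and $s>\e$, then $f$ can be chosen so that $f(t)/t$ is non-increasing.
\end{enumerate}
\end{lemma}

\begin{proof}
By Hardy's inequality, the numerator of $J_\infty$ is equivalent to $\|h\|_{H^1}^2$. If $\|h\|_{H^1}\le1$, then $|h|\le1$, and for every $T>0$
\begin{equation}\label{tails}
\int_0^Tt^{-s}|h|^p\le4T^{2-s},\qquad\int_T^\infty t^{-s}|h|^p\le T^{-s}.
\end{equation}
So $H_0^1(0,\infty)$ embeds compactly in $L^p(t^{-s}dt)$, and a positive minimizer exists. We normalize it by \eqref{ode}. Note that $f,f'\to0$ at infinity.

(1) Testing \eqref{ode} with $f$ gives $A+B=Q$, hence $\nu=Q^{\e/p}$. Differentiating $J_\infty[f(\lambda\,\cdot)]$ at $\lambda=1$ gives $A-B=\frac{2(s-1)}pQ$.

(2) We argue as in \cite[Section 2]{FL}. With $f=\sqrt t\,w$ one has $\int tw'^2=\int(f'^2-\frac{f^2}{4t^2})\le A$. Hence $f(t)^2\le2\int_t^\infty\tau|ww'|\,d\tau\le2\sqrt{AB}$.

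(3) The function $\mathcal E=f'^2-(1-\gamma t^{-2}-\frac2pW)f^2$ satisfies $\mathcal E'=-(2\gamma t^{-3}+\frac{2s}{pt}W)f^2<0$ and tends to $0$ at infinity. So $\mathcal E>0$. At a critical point this gives $f''<(1-\gamma t^{-2}-\frac2pW)f<0$. Every critical point is therefore a strict local maximum, and there is only one.

(4) Let $w(x)=f(|x|)/|x|$ on $\R^3$. Up to a constant factor, $J_\infty[f]$ equals $\|w\|^2_{H^1(\R^3)}/(\int|x|^{\e-s}w^p)^{2/p}$. Schwarz symmetrization does not increase this quotient when $s>\e$.
\end{proof}

The counterexamples all come from the next estimate.

\begin{proposition}\label{prop:key}
Let $0\ne\phi\in H^1(\R^n)$ satisfy $\int|\nabla\phi|^2=\kappa^2\int\phi^2$, and set
\[
D=\frac p\e\log\frac{\|\phi\|_2^2}{\|\phi\|_p^2}-\log|\Sn|.
\]
Let $0<L<\infty$ and let $\chi$ be a positive Lipschitz function on $[0,L]$. Define
\[
M=\int_0^Lt^{-s}f^p,\qquad X=\int_0^Lt^{-s}f^p\chi^2,\qquad G=-(ff'\chi^2)(L)-\int_0^Lf^2\chi'^2 .
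\]
Then
\begin{equation}\label{key}
\frac p\e\log\frac{\mu_{p,\gamma}(\Sigma)}{\mu_{p,\gamma}(\Rnp)}\le D+\log\frac{2M}{Q}-\frac n2\cdot\frac QX\cdot\frac GB .
\end{equation}
\end{proposition}

\begin{proof}
We first bound $\mu_{p,\gamma}(\Rnp)$ from below. Let $\rho=x_N$ on $\Rnp$, or $\rho=(1-|y|^2)/2$ on the unit ball. In both cases $\rho^{-2}dx^2$ is the hyperbolic metric, and $v=\rho^\kappa u$ satisfies
\[
\int\Big(|\nabla u|^2-\gamma\frac{u^2}{\rho^2}\Big)=\int_{\mathbb H^N}\Big(|\nabla v|^2-\Big(\frac{N(N-2)}4+\gamma\Big)v^2\Big),\qquad\int\frac{|u|^p}{\rho^s}=\int_{\mathbb H^N}|v|^p.
\]
Symmetric decreasing rearrangement in $\mathbb H^N$ preserves all $L^q$ norms and does not increase the Dirichlet integral, see \cite[Chapter 7]{Ba}. So it suffices to consider radial Lipschitz functions $u$ with compact support in the ball. Write $|y|=e^{-t}$ and $u=|y|^{-\kappa}h(t)$. Then $h\in H_0^1(0,\infty)$ and $\rho=|y|\sinh t$, and the quotient becomes
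\[
|\Sn|^{\e/p}\,\frac{\int_0^\infty\big(h'^2+\kappa^2h^2-\gamma(\sinh t)^{-2}h^2\big)}{\big(\int_0^\infty(\sinh t)^{-s}|h|^p\big)^{2/p}}.
\]
Using $\sinh t\ge t$ and rescaling $t$ by $\kappa$, we obtain
\begin{equation}\label{lowerH}
\mu_{p,\gamma}(\Rnp)\ge|\Sn|^{\e/p}\kappa^{2\theta}\nu .
\end{equation}

On the slab of half-width $L/\kappa$, take the $H_0^1$ function $u=\phi(x')\,(f\chi)(\kappa\delta)$. It gives
\begin{equation}\label{upperS}
\mu_{p,\gamma}(\Sigma)\le2^{\e/p}\,\frac{\|\phi\|_2^2}{\|\phi\|_p^2}\,\kappa^{2\theta}J_L[f\chi].
\end{equation}
Test \eqref{ode} with $f\chi^2$ on $(0,L)$. There is no boundary term at $0$, because $ff'/t$ is integrable. So the numerator of $J_L[f\chi]$ is $X-G$, which is positive by \eqref{upperS}. By H\"older's inequality the denominator is at least $XM^{-\e/p}$. Since $\nu=Q^{\e/p}$,
\[
\frac{J_L[f\chi]}{\nu}\le\Big(\frac MQ\Big)^{\e/p}\Big(1-\frac GX\Big).
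\]
Combine this with \eqref{lowerH} and \eqref{upperS}, take logarithms, and use $\frac p\e=\frac n{2\theta}=\frac{nQ}{2B}$.
\end{proof}

We need two choices of $\phi$.

\begin{lemma}\label{lem:phi}
Let $N\ge4$.
\begin{enumerate}
\item There is $\phi$ with $D+\log2\le n\log\frac n{n-1}+\frac12\log2\le1.57$.
\item If $s\le1$, there is $\phi$ with $D=\frac s2+O(\frac1N)$, uniformly in $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $\phi=e^{-c|x'|^2/2}$ with $c=\frac{(n-1)^2}{2n}$. Then
\[
\frac{\|\phi\|_2^2}{\|\phi\|_p^2}=\Big(\frac\pi c\Big)^{\frac{n\e}{2p}}\Big(1+\frac\e2\Big)^{\frac np}\le\Big(\frac{\pi e}c\Big)^{\frac{n\e}{2p}} .
\]
The Stirling bound $\Gamma(x+\frac12)\le\sqrt{2\pi}\,(x/e)^x$ gives $|\Sn|\ge\sqrt2\,(2\pi e/n)^{n/2}$. Hence $D\le n\log\frac n{n-1}-\frac12\log2$. The resulting bound for $D+\log2$ decreases in $n$ and equals $1.562\ldots$ for $n=3$.

(2) Take $\phi=(1+|x'|^2/\lambda^2)^{-n/2}$, and let
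\[
Z(b)=\int_{\R^n}(1+|x'|^2)^{-b}dx'=\pi^{n/2}\,\frac{\Gamma(b-n/2)}{\Gamma(b)}.
\]
We have $Z(n)=2^{-n}|\Sn|$ and $\int|\nabla\phi|^2=\frac{n^3}{4(n+1)\lambda^2}\int\phi^2$. So we choose $\lambda^2=\frac{n^3}{(n+1)(n-1)^2}$. With $\sigma=n\e/2=2-s+O(1/n)\in[1,3]$,
\[
D=n\log\lambda-\frac n\sigma\log\frac{2^\sigma Z(n+\sigma)}{Z(n)}.
\]
Here $n\log\lambda=\frac12+O(\frac1n)$. From $\Gamma(x+\sigma)/\Gamma(x)=x^\sigma(1+\frac{\sigma(\sigma-1)}{2x}+O(x^{-2}))$, the last logarithm is $\frac{\sigma(\sigma-1)}{2n}+O(n^{-2})$. Thus $D=1-\frac\sigma2+O(\frac1n)$.
\end{proof}

\section{Proof of Theorem \ref{thm:fail} for $s$ close to $2$}\label{sec:near2}

In this section $N\ge4$ is fixed, $\gamma=0$ and $s\to2$. Thus $\e\to0$ and $\theta\to0$. We write $I_j,K_j$ for the modified Bessel functions.

\begin{lemma}\label{lem:limit}
As $s\to2$, the function $g=f/\sqrt B$ tends to $\sqrt{2t}\,K_0(t)$ in $C^1_{\rm loc}(0,\infty)$. Moreover $W\le t^{-s}$ for $s$ close to $2$.
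\end{lemma}

\begin{proof}
Fixed test functions and the sharpness of Hardy's inequality give $\limsup\nu\le\frac14$. By \eqref{tails}, $\liminf\nu\ge(4+T^{-2})^{-1}$ for every $T$. So $\nu\to\frac14$. By Lemma \ref{lem:f}, for $s$ close to $2$,
\[
W\le Q^{\e/2}t^{-s}=\nu^{p/2}t^{-s}\le t^{-s}.
\]
Also $g''=g-\Lambda t^{-s}g^{p-1}$, where $\Lambda=B^{\e/2}=\theta^{\e/2}\nu^{p/2}\to\frac14$.

Since $g''\le g$, the function $e^{-t}(g'+g)$ decreases to $0$. So $g'+g\ge0$, and $g(\tau)\ge g(t)e^{t-\tau}$ for $\tau\ge t$. As $\int g^2=1$, this gives $g\le\sqrt2$. For $t\ge2$ we have $g''\ge g/2$, hence $g(t)\le\sqrt2\,e^{-(t-2)/2}$.

Therefore any sequence has a subsequence converging in $C^1_{\rm loc}$ and in $L^2$. The limit $g_0\ge0$ satisfies $\int g_0^2=1$ and $g_0''=(1-\frac1{4t^2})g_0$. The only such function is $\sqrt{2t}K_0(t)$, because $\sqrt tI_0\notin L^2$ and $\int_0^\infty tK_0^2=\frac12$.
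\end{proof}

\begin{proposition}\label{prop:near2}
For each $N\ge4$, $\mu_p(\Sigma)<\mu_p(\Rnp)$ when $s$ is close enough to $2$.
\end{proposition}

\begin{proof}
We apply Proposition \ref{prop:key} with $L=\frac12$ and with $\phi$ from Lemma \ref{lem:phi}(1). Let $k=I_0/K_0$. The Wronskian identity $t(I_0K_1+I_1K_0)=1$ gives $k'=1/(tK_0^2)$. Fix $\eta\in(0,\frac12)$ and set
\[
b=-\tfrac12(tK_0^2)'\big|_{t=1/2}=\tfrac12K_0(K_1-K_0)\big|_{t=1/2},\qquad r=k(\tfrac12)-k(\eta).
\]
At $t=\frac12$ one has (see \cite[Chapter 9]{AS})
\[
I_0=1.0634\ldots,\quad I_1=0.2578\ldots,\quad K_0=0.9244\ldots,\quad K_1=1.6564\ldots
\]
In particular $0<br<1$. Take
\[
\chi(t)=1+c\,\big(k(t)-k(\eta)\big)_+,\qquad c=\frac b{1-br}.
\]
Since $\chi=1$ on $(0,\eta)$ and $W\le t^{-s}$,
\[
|X-Q|\le C_\eta\int_\eta^\infty Wf^2\le C_\eta'B=C'_\eta\,\theta Q=o(Q).
\]
By Lemma \ref{lem:limit},
\[
\frac GB\to2b(1+cr)^2-2c^2r=\frac{2b}{1-br}.
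\]
Insert these facts and $M\le Q$ in \eqref{key}, and then let $\eta\to0$. Since $k(0+)=0$, the Wronskian identity gives
\[
\frac b{1-br}\to\frac{K_1-K_0}{I_1+I_0}\Big|_{t=1/2}=0.553\ldots
\]
We conclude that
\[
\limsup_{s\to2}\frac p\e\log\frac{\mu_p(\Sigma)}{\mu_p(\Rnp)}\le1.57-0.55\,n,
\]
which is negative for $n\ge3$.
\end{proof}

\section{High dimensions: proof of Theorems \ref{thm:fail} and \ref{thm:HSM}}\label{sec:high}

In this section $c,C$ are positive absolute constants, and we take $\chi=1$ in Proposition \ref{prop:key}. When $sN$ is large we cut $f$ where $f^2$ decreases fastest. When $sN$ is bounded we cut $f$ at its maximum.

\begin{lemma}\label{lem:200}
If $200/N\le s<2$, then $\mu_p(\Sigma)<\mu_p(\Rnp)$.
\end{lemma}

\begin{proof}
Here $\gamma=0$ and $N>100$. Put $\beta=s-\e$. Since $ns\ge198$ and $n\e\le6$, we have $n\beta\ge192$ and $0<\beta<2$. By Lemma \ref{lem:f}(4), we may assume that $t^\beta W=(f/t)^\e$ is non-increasing.

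For $h\in H_0^1(0,\infty)$, H\"older's inequality and $\nu=Q^{\e/p}$ give $\int Wh^2\le\int(h'^2+h^2)$. Take $T=2\pi/\sqrt\beta$ and $h=\sin(\pi t/T)$ on $(0,T)$, extended by zero. On $(0,T)$ we have $W(t)\ge W(T)(T/t)^\beta$, and Jensen's inequality gives $\int(T/t)^\beta h^2\ge2^\beta\int h^2$. Therefore
\[
W(T)\le2^{-\beta}\Big(1+\frac\beta4\Big)\le e^{-0.44\beta}\le1-\frac\beta4 .
\]
So $f''\ge\omega^2f$ on $[T,\infty)$, where $\omega=\sqrt\beta/2$. Then $e^{-\omega t}(f'+\omega f)$ increases to $0$, so $f'\le-\omega f$ on $[T,\infty)$.

Let $L$ be a maximum point of $-ff'$, so that $G=\max(-ff')$. We obtain
\[
f(T)^2\le\frac G\omega,\qquad\int_T^\infty f^2\le\frac{f(T)^2}{2\omega},\qquad f(t)^2\le f(T)^2+2G(T-t)\quad(t\le T).
\]
Hence
\[
B\le G\Big(T^2+\frac T\omega+\frac1{2\omega^2}\Big)=\frac{4\pi^2+4\pi+2}\beta\,G\le\frac{55}\beta\,G .
\]
As $X=M\le Q$, Lemma \ref{lem:phi}(1) bounds the right side of \eqref{key} by $1.57-n\beta/110<0$.
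\end{proof}

The next lemma says that a definite majority of the mass of $f$ lies to the right of its maximum. We prove it by the classical device of comparing the slopes of $f$ at equal heights.

\begin{lemma}\label{lem:skew}
There is an absolute constant $\e_0>0$ with the following property. Suppose $\e\le\e_0$, $0\le\gamma<\frac14$ and $a:=s/\e\in(0,100]$. Then, with $L=t_0$,
\[
\frac MQ\le\frac12-\frac{c\,a}{\log(2+1/a)}+C\e .
\]
If $\gamma\ge\frac18$, then also $M/Q\le\frac12-c+C\e$.
\end{lemma}

\begin{proof}
Let $m=f(t_0)$ and $\tau_0=\sqrt\e\,t_0$. By \eqref{notation} and Lemma \ref{lem:f}, $A\le C\e Q$ and $m^2\le C\sqrt\e\,Q$. A fixed test function gives $\nu\le C$, so $m^\e\le Q^{\e/2}\le C$. Hence
\[
M\le\frac{m^pt_0^{1-s}}{1-s}\le C\tau_0^{1-s}Q .
\]
So there is an absolute constant $c_0>0$ such that $M/Q\le\frac14$ if $\tau_0\le c_0$, and in that case we are done. From now on $\tau_0\ge c_0$.

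Let $g(\tau)=f(\tau/\sqrt\e)/m$ and $\Lambda=m^\e t_0^{-s}$. Then
\[
-g''=q(\tau,g)\,g,\qquad q(\tau,y)=\frac\gamma{\tau^2}+\frac{\Lambda(\tau_0/\tau)^sy^\e-1}\e .
\]
Note that $q$ is strictly decreasing in $\tau$. For $0<y<1$, let $\tau_1(y)<\tau_0<\tau_2(y)$ be the two solutions of $g=y$, and put $v_i(y)=|g'(\tau_i(y))|$. Then
\begin{equation}\label{vi}
v_i(y)^2=2\int_y^1q(\tau_i(\eta),\eta)\,\eta\,d\eta,\qquad i=1,2.
\end{equation}
In particular $v_1>v_2$.

\emph{Step 1: Bounds for $v_2$.} Put $k(\eta)=q(\tau_2(\eta),\eta)$ and $w(\eta)=\Lambda(\tau_0/\tau_2(\eta))^s\eta^\e$. Since $v_2(0+)=0$, we have $\int_0^1k\,\eta\,d\eta=0$. This gives
\begin{equation}\label{wmean}
\frac12\le1-\frac\e{4c_0^2}\le2\int_0^1w\,\eta\,d\eta\le1
\end{equation}
and
\[
v_2(y)^2=-2\int_0^yk\,\eta\,d\eta=2y^2\int_0^1\big(k(\eta)-k(y\eta)\big)\,\eta\,d\eta .
\]
Because $\tau_2(y\eta)\ge\tau_2(\eta)$, we have $k(\eta)-k(y\eta)\ge\e^{-1}(1-y^\e)w(\eta)\ge(1-y)w(\eta)$. Therefore
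\begin{equation}\label{v2low}
v_2(y)^2\ge\tfrac12y^2(1-y),\qquad\tau_2(y)-\tau_0=\int_y^1\frac{d\eta}{v_2}\le C\log\frac ey .
\end{equation}
Since $s\le100\e$ and $\tau_0\ge c_0$, it follows that $\Lambda\big(1-C\e\log\frac e\eta\big)\le w(\eta)\le\Lambda$. Now \eqref{wmean} gives $\frac12\le\Lambda\le1+C\e$. Hence $k\le C$, and $v_2\le C$ by \eqref{vi}. In particular $\tau_2(y)-\tau_0\ge c$ for $y\le\frac12$.

\emph{Step 2: The gap between the slopes.} Set $\xi=a\tau_0^{-1}+\gamma\tau_0^{-3}$, so that $\xi\le C$. By \eqref{vi} and Step 1, for $y\le\frac14$,
\begin{equation}\label{gap}
v_1(y)^2-v_2(y)^2\ge2\int_{1/4}^{1/2}\big(q(\tau_0,\eta)-q(\tau_0+c,\eta)\big)\,\eta\,d\eta\ge c\,\xi .
\end{equation}
Together with \eqref{v2low}, this yields
\[
\tau_0=\int_0^1\frac{dy}{v_1}\le C+C\int_0^{1/4}\frac{dy}{\sqrt{y^2+\xi}}\le C\log\Big(2+\frac1\xi\Big).
\]
As $1/\xi\le\tau_0/a$, we infer that $\tau_0\le C\log(2+1/a)$. If $\gamma\ge\frac18$, then $1/\xi\le8\tau_0^3$, and so $\tau_0\le C$. Thus
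\begin{equation}\label{xi}
\xi\ge\frac{c\,a}{\log(2+1/a)},\qquad\text{and}\qquad\xi\ge c\ \text{ if }\gamma\ge\tfrac18 .
\end{equation}

\emph{Step 3: Comparison of the masses.} By \eqref{gap} on $[\frac18,\frac14]$ and the bound $v_2\le C$,
\[
\int_{\tau_0}^\infty g^2-\int_0^{\tau_0}g^2=\int_0^1y^2\Big(\frac1{v_2}-\frac1{v_1}\Big)dy\ge c\,\xi .
\]
By \eqref{v2low}, $\int_0^\infty g^2\le2\int_0^1y^2v_2^{-1}dy\le C$. So $\int_0^{t_0}f^2\le(\frac12-c\,\xi)B$. Finally, testing \eqref{ode} with $f$ on $(0,t_0)$ gives
\[
M=\int_0^{t_0}\Big(f^2+f'^2-\gamma\frac{f^2}{t^2}\Big)\le\int_0^{t_0}f^2+A+\frac B{4t_0^2}\le\Big(\frac12-c\,\xi+C\e\Big)Q .
\]
The lemma follows from \eqref{xi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fail}]
Let $N$ be large and $0<s\le200/N$. Then $2/N\le\e\le8/N$, so Lemma \ref{lem:skew} applies and $a\ge sN/8$. Use Proposition \ref{prop:key} with $L=t_0$, where $G=0$, and with $\phi$ from Lemma \ref{lem:phi}(2). We get
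\begin{equation}\label{final}
\frac p\e\log\frac{\mu_{p,\gamma}(\Sigma)}{\mu_{p,\gamma}(\Rnp)}\le\frac CN+\frac{2M}Q-1\le\frac CN-\frac{c\,a}{\log(2+1/a)} .
\end{equation}
If $s\ge C_1N^{-2}\log N$ with $C_1\ge8$, then $a/\log(2+1/a)\ge C_1/(16N)$. So the right side of \eqref{final} is negative when $C_1$ is a large absolute constant.

Together with Lemma \ref{lem:200}, this proves \eqref{strict} with $s_1(N)=C_1N^{-2}\log N$ for all large $N$. The finitely many other dimensions $N\ge4$ are covered by Proposition \ref{prop:near2}, after enlarging the constant $C$ in the statement. The assertions about $\Omega_R$ follow from Lemma \ref{lem:stretch} and Theorem \ref{thm:A}(3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:HSM}]
Let $N$ be large, $\frac18\le\gamma<\frac14$ and $0<s\le1/N$. By the second part of Lemma \ref{lem:skew}, the left side of \eqref{final} is at most $-c$. Since $\e/p\ge1/N$,
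\[
\mu_{p,\gamma}(\Sigma)\le(1-c/N)\,\mu_{p,\gamma}(\Rnp),
\]
with $c$ independent of $s$ and $\gamma$. By \eqref{HandS} and \eqref{holder},
\[
\mu_{p,\gamma}(\Sigma)\ge(\tfrac14-\gamma)^{s/p}\mu_{2^*,\gamma}(\Sigma)^{1-s/p}.
\]
Fixed test functions give $\limsup_{s\to0}\mu_{p,\gamma}(\Rnp)\le\mu_{2^*,\gamma}(\Rnp)$. Letting $s\to0$, we find
\[
\mu_{2^*,1/4}(\Sigma)\le\mu_{2^*,\gamma}(\Sigma)\le(1-c/N)\,\mu_{2^*,\gamma}(\Rnp).
\]
As $\gamma\uparrow\frac14$, the constant $\mu_{2^*,\gamma}(\Rnp)$ decreases to $\mu_{2^*,1/4}(\Rnp)>0$. This proves the first assertion, and Lemma \ref{lem:stretch} gives the second.
\end{proof}

\section{Convex domains have no minimizers when $s$ is small}\label{sec:small}

In this section $N\ge3$ is fixed, constants may depend on $N$, and $e=(0',1)$. We begin with a geometric lemma, which controls how far $\delta_\Omega$ is from the distance function of a supporting half-space.

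\begin{lemma}\label{lem:geo}
Let $\Omega\subset\Rnp$ be a convex domain with $e\in\Omega$, $\delta(e)=1$ and $0\in\partial\Omega$. Put
\[
\alpha=\int_{\Rnp\setminus\Omega}(1+|y|)^{-2N}dy .
\]
Then $0\le x_N-\delta(x)\le C\alpha\,|x-e|\,(1+|x|)^N$ for all $x\in\Omega$.
\end{lemma}

\begin{proof}
The lower bound holds because $\Omega\subset\Rnp$. Let $z\in\partial\Omega$ be nearest to $x$. Then $z_N\ge x_N-\delta(x)$. Also $|z|\le2|x|$, since $\delta(x)\le|x|$. The cylinder
\[
\{y:|y'-z'|<1+|x|,\ |y_N-z_N|<z_N\}\subset\Rnp
\]
is symmetric about $z$. So at least half of its volume lies beyond a supporting hyperplane at $z$, and hence outside $\Omega$. On the cylinder $|y|\le C(1+|x|)$. Therefore $\alpha\ge c\,z_N(1+|x|)^{-N-1}$, that is,
\[
x_N-\delta(x)\le C\alpha(1+|x|)^{N+1}.
\]
This proves the lemma for $|x-e|\ge\frac12$. The remaining case follows because $x_N-\delta$ is convex and vanishes at $e$.
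\end{proof}

\begin{proposition}\label{prop:small}
There is $s_0(N)>0$ such that, for $0<s<s_0(N)$, every convex domain $\Omega\subsetneq\R^N$ with $\mu_p(\Omega)$ attainable is a half-space.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:hold}]
By Theorem \ref{thm:A}(2), $\mu_p(\Omega)\le\mu_p(\Rnp)$. Suppose that some $u\in C_0^\infty(\Omega)$ has quotient less than $\mu_p(\Rnp)$. Choose a smooth bounded convex domain $\Omega'$ with $\operatorname{supp}u\subset\Omega'\subset\Omega$. Since $\delta_{\Omega'}\le\delta_\Omega$, we get $\mu_p(\Omega')<\mu_p(\Rnp)$. By Theorem \ref{thm:A}(3), $\mu_p(\Omega')$ is attainable, which contradicts Proposition \ref{prop:small}. So $\mu_p(\Omega)=\mu_p(\Rnp)$. The statement on attainability follows from Proposition \ref{prop:small} and Theorem \ref{thm:A}(1).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:small}]
Suppose not. Then along a sequence $s\to0$ there are convex domains $\Omega$, none of them a half-space, with minimizers $u>0$. We suppress the index and write $\mu=\mu_p(\Omega)\le\mu_p(\Rnp)$. Normalize $u$ so that
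\[
d\m=\delta^{-s}u^p\,dx
\]
is a probability measure. Then
\[
-\Delta u=F:=\mu\,\delta^{-s}u^{p-1}\quad\text{in }\Omega,\qquad\int_\Omega|\nabla u|^2=\mu .
\]
We extend $u$ and $F$ by zero. The proof has four steps.

\emph{Step 1: Concentration.} Take an extremal of the Sobolev inequality with center $e$ and small scale $r$, cut it off in $B_{1/2}(e)$, and normalize it in $L^{2^*}$. The resulting function $\psi$ satisfies $\int|\nabla\psi|^2\le S(1+Cr^{N-2})$ and $x_N\psi^{1/\kappa}\le C/r$. Hence
\[
\int x_N^{-s}\psi^p=\int(x_N\psi^{1/\kappa})^{-s}\psi^{2^*}\ge(r/C)^s.
\]
With $r^{N-2}=s$, this gives
\begin{equation}\label{muup}
\log\frac\mu S\le\log\frac{\mu_p(\Rnp)}S\le\frac{2s}p\Big(\frac{\log(1/s)}{N-2}+C\Big).
\end{equation}
By \eqref{HandS} and \eqref{holder}, $\int u^{2^*}\ge1-o(1)$. So $u$ is a minimizing sequence for the Sobolev inequality. By the theorem of Lions \cite{Li} and the classification of extremals, along a subsequence there are $x_0\in\R^N$ and $\lambda>0$ such that
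\begin{equation}\label{bubble}
\lambda^\kappa u(x_0+\lambda\,\cdot)\to c_N(1+|\cdot|^2)^{-\kappa}\quad\text{strongly in }\mathcal D^{1,2}(\R^N).
\end{equation}
The limit is positive everywhere, while each point outside $\Omega$ lies in a closed half-space on which $u=0$. So $x_0\in\Omega$ and $\delta(x_0)/\lambda\to\infty$. After a similarity we may assume that
\[
x_0=e,\qquad\delta(e)=1,\qquad0\in\partial\Omega,\qquad\Omega\subset\Rnp,\qquad\lambda\to0 .
\]
Since $\Omega$ is convex and $\Omega\ne\Rnp$, the number $\alpha$ of Lemma \ref{lem:geo} is positive.

\emph{Step 2: A lower bound for $\lambda$.} Let $v=\delta u^{1/\kappa}$. Then $d\m=v^{2-s}\delta^{-2}u^2dx$, so Hardy's inequality gives $\int(\log v)_-\,d\m\le C$. Fix $\eta\in(0,1)$ and let $E=\{v<\lambda^{\eta-1}\}$. On $E\cap B_{1/2}(e)$ we have $\lambda^\kappa u\le(2\lambda^\eta)^\kappa\to0$. So $\int_Eu^{2^*}\to0$ by \eqref{bubble}, and $\m(E)\to0$ by \eqref{holder}. As $\eta$ is arbitrary,
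\[
\int\log v\,d\m\ge(1-o(1))\log(1/\lambda).
\]
By the inequalities of Sobolev and Jensen,
\[
\log\frac\mu S\ge\frac2{2^*}\log\int u^{2^*}=\frac2{2^*}\log\int v^s\,d\m\ge\frac{2s}{2^*}(1-o(1))\log\frac1\lambda .
\]
Comparing with \eqref{muup}, we get $(N-2)\log(1/\lambda)\le(1+o(1))\log(1/s)$. In particular, far enough along the sequence,
\begin{equation}\label{lambda}
s\le\lambda^{N-5/2},\qquad\text{and}\qquad\lambda^s\to1 .
\end{equation}

\emph{Step 3: Decay of $u$.} We claim that
\begin{equation}\label{moment}
\int_\Omega\frac{|x-e|\,(1+|x|)^N}{\delta}\,d\m\le C\lambda .
\end{equation}
Fix $\beta>0$ so small that
\begin{equation}\label{beta}
2N(1-4\beta)>N+1,\qquad2^*(1-3\beta)>2,\qquad(N-1)\,2^*(1-3\beta)>2N+1 .
\end{equation}
This is possible since $(N-1)2^*>2N+2$. Put $P=\beta^2(\delta^{-2}+|x-e|^{-2})$.

If $r\le\delta(x)/2$, then $\hat u(y)=r^\kappa u(x+ry)$ satisfies $-\Delta\hat u\le\mu(\hat u^{2^*-1}+\hat u)$ in $B_1$. By Moser iteration,
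\[
r^\kappa u(x)\le C\|u\|_{L^{2^*}(B_r(x))}
\]
whenever this norm is below a fixed threshold. We apply this twice, using \eqref{bubble}. First take $r=\frac12\min\{\delta(x),|x-e|\}$, and note that $F/u\le\mu r^{-2}(r^\kappa u)^\e$ with $\e\to\frac4{N-2}$. For a large fixed $R$ we get
\[
-\Delta u\le\tfrac12Pu\qquad\text{in }\Omega\setminus B_{R\lambda}(e).
\]
Next take $r$ to be a small fixed multiple of $\lambda$. This gives $u\le C\lambda^{-\kappa}$ on $\overline{B_{R\lambda}(e)}$.

Let $\mathcal G$ be the Green function of $\Omega$ with pole $e$, normalized to have singularity $|x-e|^{2-N}$. Then $|x-e|^{2-N}-1\le\mathcal G\le|x-e|^{2-N}$ in $B_1(e)$. If a half-space with distance function $d$ contains $\Omega$, then comparison with its Green function gives $\mathcal G(x)\le Cd(x)d(e)|x-e|^{-N}$. Apply this to $\Rnp$ and to the supporting half-space at a boundary point nearest to $x$. We obtain
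\begin{equation}\label{green}
\mathcal G(x)\le C\min\{1,\delta(x)\}\,(1+|x|)^{1-N},\qquad|x-e|\ge\tfrac12 .
\end{equation}

We build a barrier by the supersolution construction of Agmon \cite{Ag}. If $w=\prod w_i^{a_i}$ with $w_i>0$, $a_i>0$ and $\sum a_i=1$, then
\[
-\frac{\Delta w}w=-\sum_ia_i\frac{\Delta w_i}{w_i}+\sum_{i<j}a_ia_j|\nabla\log w_i-\nabla\log w_j|^2 .
\]
The functions $\mathcal G$, $\delta$, $|x-e|^{2-N}$ and $1$ are superharmonic in $\Omega\setminus\{e\}$, and $|\nabla\delta|=1$ almost everywhere. Hence
\[
w=\mathcal G^{1-3\beta}\,\delta^\beta\,|x-e|^{(2-N)\beta}\qquad\text{satisfies}\qquad-\Delta w\ge Pw\ \text{ weakly in }\Omega\setminus\{e\}.
\]
With $K=C\lambda^{\kappa(1-4\beta)}$ we have $u<Kw$ on $\partial B_{R\lambda}(e)$. Let $\zeta=(u-Kw)_+$ outside this ball and $\zeta=0$ inside. For a Lipschitz cut-off $\chi$ with compact support in $\Omega$, the differential inequalities for $w$ and for $u-Kw$ give
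\[
\int P\chi^2\zeta^2\le\int|\nabla(\chi\zeta)|^2\le\frac12\int P\chi^2\zeta^2+\int\zeta^2|\nabla\chi|^2 .
\]
Since $\delta\le|x|$, there are cut-offs which eventually equal $1$ on each compact subset of $\Omega$ and satisfy $|\nabla\chi|\le C/\delta$. As $\zeta\le u$ and $u/\delta\in L^2$, the last integral tends to $0$. Thus $\zeta=0$, that is, $u\le Kw$ outside $B_{R\lambda}(e)$. With \eqref{green}, this shows that
\begin{align*}
u&\le C\lambda^{-\kappa}\big(1+|x-e|/\lambda\big)^{-2\kappa(1-2\beta)}&&\text{if }|x-e|\le\tfrac12,\\
u&\le C\lambda^{\kappa(1-4\beta)}\big(\min\{1,\delta\}(1+|x|)^{1-N}\big)^{1-3\beta}&&\text{if }|x-e|\ge\tfrac12 .
\end{align*}
Recall that $\kappa p=N-s$ and $p\to2^*$. By \eqref{beta}, the first region contributes at most $C\lambda^{1+s}$ to the integral in \eqref{moment}. The second contributes at most
\[
C\lambda^{\kappa p(1-4\beta)}\int_{\R^N}(1+|x|)^{N+1-(N-1)p(1-3\beta)}dx\le C\lambda .
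\]
This proves \eqref{moment}.

\emph{Step 4: Comparison with the half-space.} By Lemma \ref{lem:geo} and \eqref{moment},
\begin{equation}\label{gain}
\int\Big(\frac{x_N}\delta-1\Big)d\m\le C\alpha\lambda .
\end{equation}
Let $p'=p/(p-1)$. By Jensen's inequality, the concavity of $t^{2s/p}$ and \eqref{gain},
\[
\|x_N^{s/p}F\|_{p'}^2=\mu^2\Big(\int\Big(\frac{x_N}\delta\Big)^{\frac s{p-1}}d\m\Big)^{\frac{2(p-1)}p}\le\mu^2\int\Big(\frac{x_N}\delta\Big)^{\frac{2s}p}d\m\le\mu^2(1+Cs\alpha\lambda).
\]
So $-\Delta\tilde u=F$ in $\Rnp$ has a solution $\tilde u\in\mathcal D^{1,2}_0(\Rnp)$. By H\"older's inequality and $\mu\le\mu_p(\Rnp)$,
\[
\int|\nabla\tilde u|^2\le\mu_p(\Rnp)^{-1}\|x_N^{s/p}F\|_{p'}^2\le\mu(1+Cs\alpha\lambda).
\]
On the other hand, $\int\nabla\tilde u\cdot\nabla u=\int Fu=\mu=\int|\nabla u|^2$. Therefore
\begin{equation}\label{up}
\int_{\Rnp}|\nabla(\tilde u-u)|^2=\int_{\Rnp}|\nabla\tilde u|^2-\mu\le Cs\alpha\lambda .
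\end{equation}

By \eqref{bubble} and \eqref{lambda}, $\int_{B_\lambda(e)}F\ge c\lambda^{\kappa+s}\ge c\lambda^\kappa$. The explicit Green function of $\Rnp$ then gives $\tilde u(y)\ge c\lambda^\kappa y_N(1+|y|)^{-N}$. Since $u=0$ outside $\Omega$, Hardy's inequality on $\Rnp$ yields
\begin{equation}\label{down}
\int_{\Rnp}|\nabla(\tilde u-u)|^2\ge\frac14\int_{\Rnp\setminus\Omega}\frac{\tilde u^2}{y_N^2}\ge c\,\alpha\lambda^{N-2}.
\end{equation}
As $\alpha>0$, it follows from \eqref{up}, \eqref{down} and \eqref{lambda} that $\lambda^{N-3}\le Cs\le C\lambda^{N-5/2}$. This contradicts $\lambda\to0$.
\end{proof}

\end{document}
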